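\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\exit}{\Pi^{\operatorname{exit}}_\infty}
\newcommand{\XBS}{\overline{X}{}^{BS}}
\newcommand{\XRBS}{\overline{X}{}^{RBS}}
\newcommand{\CRBS}{\mathscr{C}^{RBS}_\Gamma}
\newcommand{\CBS}{\mathscr{C}^{BS}_\Gamma}
\newcommand{\supp}{\operatorname{supp}}
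\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Reductive Borel--Serre via Tietze's theorem]{Exit paths in the reductive Borel--Serre compactification via Tietze's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ørsnes Jansen's theorem that the exit path $\infty$-category of the reductive Borel--Serre compactification is a $1$-category built from rational parabolic subgroups and their unipotent radicals. We map the simplicial set of exit paths to the nerve of a category and check directly that the map is a trivial Kan fibration. The tools are the lifting property of covering spaces and Tietze's extension theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\textbf{Background.}
Fix a connected reductive group $\mathbf G$ over $\Q$ with $\Q$-anisotropic centre, its symmetric space $X$, and a neat arithmetic subgroup $\Gamma\leq\mathbf G(\Q)$. Borel and Serre embedded $\Gamma\backslash X$ in a compact manifold with corners $\Gamma\backslash\XBS$, whose strata correspond to the $\Gamma$-conjugacy classes of rational parabolic subgroups (\cite{BS}). The boundary strata are fibred by nilmanifolds. Collapsing these fibres produces Zucker's \textit{reductive Borel--Serre compactification} $\Gamma\backslash\XRBS$ (\cite{Zucker}), a singular space stratified over the same poset.

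\medskip

For a stratified space, the part of the singular set is played by Lurie's \textit{exit path $\infty$-category} (\cite[Appendix A]{HA}). Ørsnes Jansen showed that for $\Gamma\backslash\XRBS$ it is an explicit $1$-category, so that this space is aspherical in a stratified sense (\cite[Theorem 4.3]{OJ}).

\medskip

We know of two proofs. The original one constructs conical charts, realises the mapping spaces as fibres of fibrations of homotopy links, computes them from long exact sequences, and then identifies composition by a further argument. The second, due to Clausen and Ørsnes Jansen (\cite{CJ}), characterises the exit path $\infty$-category by constructible sheaves, glues the compactification from pieces for which the answer is a poset, and evaluates the resulting colimit of $\infty$-categories. The purpose of this paper is to give a proof which needs none of this machinery.

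\medskip

\textbf{Main results.}
Write $\mathscr P$ for the poset of rational parabolic subgroups of $\mathbf G$. For $P\in\mathscr P$, let $N_P$ be the group of real points of its unipotent radical and put $\Gamma_{N_P}=\Gamma\cap N_P$. Let $\CRBS$ be the category with object set $\mathscr P$, with
\[
\CRBS(P,Q)=\{\gamma\in\Gamma\mid \gamma P\gamma^{-1}\leq Q\}/\Gamma_{N_P},
\]
and with composition induced by the product in $\Gamma$.

\begin{maintheorem}
The simplicial set $\exit(\Gamma\backslash\XRBS)$ admits a trivial Kan fibration to the nerve of a category equivalent to $\CRBS$. In particular, it is an $\infty$-category, it is equivalent to the nerve of its homotopy category, and that homotopy category is equivalent to $\CRBS$.
\end{maintheorem}

The second sentence is the theorem of Ørsnes Jansen. Even the fact that the exit paths form an $\infty$-category comes out of the proof; we do not appeal to Lurie's theorem on conically stratified spaces.

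\medskip

\textbf{Calculational tools.}
One shows that $\Gamma\backslash X$ is aspherical by lifting a sphere to $X$, filling it there, and projecting. We do the same with the boundary of an exit simplex. First, for a suitable topology on the partial compactification $\XRBS$, an exit simplex of the quotient lifts uniquely once its last vertex has been lifted (Lemma \ref{lifting}). Second, in this topology a stratified map from $\partial\Delta^n$ to $\XRBS$ is just a list of continuous real functions, each defined on an open subset of $\partial\Delta^n$, and Tietze's theorem extends them (Lemma \ref{fillers}). The category $\CRBS$ records the vertices of the lifts.

\medskip

\textbf{Earlier work.}
The idea of describing an orbit space by a category made from a poset and a family of subgroups is that of \cite[Theorem 1.7]{CL} and \cite[\S 3.2]{OJ}. Our topology on $\XRBS$ is modelled on the uniform construction of Borel and Ji (\cite{BJ}), and Remarks 3.16 and 4.4 of \cite{OJ} already propose working with such a topology. Lemma \ref{slices} is a variant of \cite[Lemma 2.4]{JMSS} and uses the same compactness argument. Lemma \ref{lifting} extends a lift by taking limits, as in Fox's theory of branched covers (\cite{Fox}). Woolf lifts reversed exit paths along such covers in this way (\cite[\S 4]{Woolf}), and Mayeda proves a related lifting theorem for group actions on manifolds (\cite{Mayeda}). What we add is the filling argument of Lemma \ref{fillers}, and the observation in Theorem \ref{quotients} that lifting and filling suffice.

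\medskip

No result of \cite{OJ} or \cite{CJ} is used in the proof. The classical facts that we assume about arithmetic groups and the Borel--Serre construction are listed in \S\ref{recollections}.

\medskip

\textbf{Notation and conventions.}
An $\infty$-category is a quasicategory, and $N(-)$ denotes the nerve. The topological simplex $\Delta^n$ has vertices $v_0,\ldots,v_n$ and barycentric coordinates $t=(t_0,\ldots,t_n)$. The support $\supp a$ of a vector $a$ is the set of indices of its non-zero coordinates.

\section{Stratified homotopy theory}

A \textit{stratified space} is a space $Z$ with a map $s\colon Z\to I$ to a poset, such that each set $Z_{\geq i}=\{z\mid s(z)\geq i\}$ is open. The fibres $Z_i=s^{-1}(i)$ are its \textit{strata}. For $t\in\Delta^n$, put
\[
\ell(t)=\max\{k\mid t_k>0\}.
\]

\begin{definition}
Let $i_0\leq\cdots\leq i_n$ in $I$ and let $B\subseteq\Delta^n$. A map $f\colon B\to Z$ has \textit{type} $(i_0,\ldots,i_n)$ if $f(t)\in Z_{i_{\ell(t)}}$ for all $t\in B$. An \textit{exit simplex} is a continuous map $\Delta^n\to Z$ which has some type. The exit simplices form a simplicial subset $\exit(Z)$ of the singular set of $Z$.
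\end{definition}

This is \cite[Definition A.6.2]{HA}. It makes sense for every stratified space, and for conically stratified spaces it is the exit path $\infty$-category studied in \cite{OJ}. The next condition is our substitute for contractibility.

\begin{definition}
The space $Z$ \textit{has fillers} if, for all $n\geq 1$ and $i_0\leq\cdots\leq i_n$, every continuous map $\partial\Delta^n\to Z$ of type $(i_0,\ldots,i_n)$ extends to an exit simplex of the same type.
\end{definition}

\begin{observation}\label{trivial}
A map of simplicial sets is a \textit{trivial Kan fibration} if it has the right lifting property against the boundary inclusions of all simplices. It then has this property against all monomorphisms, and it is a categorical equivalence (\cite[Theorem 2.2.5.1]{HTT}). Suppose that $S\to N(\mathscr D)$ is such a map, with $\mathscr D$ a category. Lifting inner horns shows that $S$ is an $\infty$-category. Moreover $hS\to\mathscr D$ is an equivalence, and hence so is $S\to N(hS)$, by two-out-of-three.
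\end{observation}

\section{Calculational tools}

In this section $\Gamma$ is any discrete group, acting compatibly on the space and the poset of a stratified space $s\colon Z\to I$ with non-empty strata. A \textit{slice} at $z\in Z$ is an open neighbourhood $U$ such that $\gamma U=U$ when $\gamma$ fixes $z$, and $\gamma U\cap U=\emptyset$ otherwise. We assume the following.
\begin{enumerate}[label=(\Alph*)]
\item Distinct elements of a $\Gamma$-orbit in $I$ are incomparable.
\item All points of $Z_i$ have the same stabiliser $H_i$, and $H_j\leq H_i$ whenever $i\leq j$.
\item Every point of $Z$ has a neighbourhood basis of slices.
\end{enumerate}
By (A), the set $\Gamma\backslash I$ is a poset, where $[i]\leq[j]$ means that $\gamma i\leq j$ for some $\gamma$. The orbit space $Y=\Gamma\backslash Z$ is stratified over it, with strata $\pi(Z_i)$, where $\pi\colon Z\to Y$ is the quotient map. The map $\pi$ is open and takes exit simplices to exit simplices.

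\subsection{Lifting exit simplices}

\begin{lemma}\label{lifting}
Let $\sigma\colon\Delta^n\to Y$ be an exit simplex and let $z\in\pi^{-1}(\sigma(v_n))$. There is a unique exit simplex $\tilde\sigma\colon\Delta^n\to Z$ with $\pi\tilde\sigma=\sigma$ and $\tilde\sigma(v_n)=z$.
\end{lemma}

\begin{proof}
By (A), the open set $Z_{\geq i}$ meets $\pi^{-1}\pi(Z_i)$ in $Z_i$. So the preimage of a stratum of $Y$ is a topological disjoint union of strata of $Z$, and $Z_i\to\pi(Z_i)$ is open. If $U$ is a slice at a point of $Z_i$, then $\pi$ is injective on $U\cap Z_i$ by (B), and any two translates of $U\cap Z_i$ are equal or disjoint. Thus $Z_i\to\pi(Z_i)$ is a covering map.

\medskip

Let $j=s(z)$. The dense convex set $D=\{t\in\Delta^n\mid t_n>0\}$ is mapped by $\sigma$ into $\pi(Z_j)$. So $\sigma|_D$ has a unique continuous lift $f\colon D\to Z_j$ with $f(v_n)=z$. We extend $f$ by continuity.

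\medskip

Given $t\in\Delta^n$, choose a slice $U$ at a point $x$ over $\sigma(t)$, and a convex open neighbourhood $B$ of $t$ with $\sigma(B)\subseteq\pi(U)$. The connected set $f(B\cap D)$ lies in the disjoint union of the translates of $U$. After translating $x$ and $U$, we may assume that $f(B\cap D)\subseteq U$. Every smaller slice $U'$ at $x$ satisfies
\begin{equation}\label{smaller}
U\cap\pi^{-1}\pi(U')=U'.
\end{equation}
By (C), it follows that $f(t')\to x$ as $t'\to t$ in $D$. No other point over $\sigma(t)$ is a limit, since the others lie in translates of $U$ disjoint from $U$. We are therefore forced to set $\tilde\sigma(t)=x$. This defines an extension of $f$ and proves uniqueness.

\medskip

For $t'\in B$, the point $\tilde\sigma(t')$ lies in a translate of $U$. As $\tilde\sigma(t')$ is a limit of points of $f(B\cap D)\subseteq U$, that translate is $U$. Hence $\tilde\sigma(B)\subseteq U$, and \eqref{smaller} shows that $\tilde\sigma$ is continuous at $t$.

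\medskip

Finally, each set $\ell^{-1}(k)$ is convex, so by the first paragraph $\tilde\sigma$ maps it into a single stratum $Z_{i_k}$. For $k\leq m$, the set $\ell^{-1}(k)$ lies in the closure of $\ell^{-1}(m)$. Since $Z_{\geq i_k}$ is open, we get $i_k\leq i_m$. So $\tilde\sigma$ is an exit simplex.
\end{proof}

\subsection{Group actions and exit paths}

Let $\mathscr C$ be the category with object set $I$ and
\[
\mathscr C(i,j)=\{\gamma\in\Gamma\mid\gamma i\leq j\}/H_i .
\]
If $\gamma i\leq j$, then (B) gives
\begin{equation}\label{absorb}
H_j\gamma\subseteq H_{\gamma i}\gamma=\gamma H_i ,
\end{equation}
so the product in $\Gamma$ induces a well-defined composition.

\begin{theorem}\label{quotients}
Assume \textup{(A)--(C)}, and suppose that $Z$ has fillers. Then there is a trivial Kan fibration $\Phi\colon\exit(Y)\to N(\mathscr D)$, where $\mathscr D$ is a category equivalent to $\mathscr C$.
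\end{theorem}

\begin{proof}
Choose a point $\tilde y\in Z$ over each $y\in Y$. Let $\mathscr D$ have object set $Y$ and morphisms $\mathscr D(y,y')=\mathscr C(s(\tilde y),s(\tilde y'))$. The evident functor $\mathscr D\to\mathscr C$ is fully faithful. It is essentially surjective because the strata are non-empty and $i\cong\gamma i$ in $\mathscr C$.

\medskip

\textit{The nerve of $\mathscr D$.} Call a tuple $(z_0,\ldots,z_n)$ of points of $Z$ a \textit{chain} if $s(z_0)\leq\cdots\leq s(z_n)$. Given a chain, put $y_k=\pi(z_k)$ and write $z_k=\gamma_k\tilde y_k$. The morphisms
\[
[\gamma_m^{-1}\gamma_k]\colon y_k\to y_m,\qquad k\leq m,
\]
form an $n$-simplex of $N(\mathscr D)$. By (B) and \eqref{absorb}, this simplex does not depend on the choice of the $\gamma_k$. It depends only on the $\Gamma$-orbit of the chain, and it is compatible with faces and degeneracies.

\medskip

Every $n$-simplex comes from exactly one orbit. Indeed, each orbit contains a chain with $z_n=\tilde y_n$, for which we may take $\gamma_n=1$. The morphisms $[\gamma_k]\colon y_k\to y_n$ then determine the points $z_k=\gamma_k\tilde y_k$. Conversely, given an $n$-simplex, choose representatives $\gamma_k$ of its morphisms $y_k\to y_n$, with $\gamma_n=1$. Its morphism $y_k\to y_m$ must be $[\gamma_m^{-1}\gamma_k]$, so the points $\gamma_k\tilde y_k$ form a chain which gives this simplex. From now on we identify the simplices of $N(\mathscr D)$ with the orbits of chains.

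\medskip

\textit{The map $\Phi$.} By Lemma \ref{lifting}, the lifts of an exit simplex $\sigma$ of $Y$ form a single $\Gamma$-orbit. Let $\Phi(\sigma)$ be the orbit of the chain of vertices of any lift. This is a simplicial map, and it is bijective on vertices.

\medskip

\textit{The lifting property.} Let $n\geq1$. Suppose we are given a map $\tau$ from the boundary of the $n$-simplex to $\exit(Y)$, and a chain $(z_0,\ldots,z_n)$ whose orbit extends $\Phi\tau$. On the proper face spanned by $J\subsetneq\{0,\ldots,n\}$, the map $\tau$ has a lift whose chain of vertices lies in the orbit of $(z_k)_{k\in J}$. After translating, its vertices are exactly $(z_k)_{k\in J}$. By the uniqueness in Lemma \ref{lifting}, these lifts agree on common faces. They glue to a continuous map $\partial\Delta^n\to Z$ of type $(s(z_0),\ldots,s(z_n))$, which extends to an exit simplex $\rho$ of $Z$. Then $\pi\rho$ extends $\tau$, and $\Phi(\pi\rho)$ is the orbit of $(z_0,\ldots,z_n)$.
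\end{proof}

\section{The reductive Borel--Serre compactification}

We return to the notation of the introduction. After recalling the compactifications, we put a topology on $\XRBS$ and check the hypotheses of Theorem \ref{quotients}.

\subsection{Locally symmetric spaces and compactifications}\label{recollections}

We use four classical facts. For the first two, see \cite[\S\S 5, 7 and Theorem 9.3]{BS}, \cite[III.5]{BJ}, or the summary in \cite[\S 2.3]{JMSS}. For the arithmetic statements in the last two, see \cite[\S\S 8, 17]{Borel}.

\begin{enumerate}[label=(F\arabic*)]
\item The partial Borel--Serre compactification $\XBS$ is a Hausdorff space partitioned into subsets $e(P)$, $P\in\mathscr P$, and $e(\mathbf G)=X$ is dense. The action of $\Gamma$ extends continuously to $\XBS$, with $\gamma e(P)=e(\gamma P\gamma^{-1})$. It is proper: for compact $K$, only finitely many $\gamma$ satisfy $\gamma K\cap K\neq\emptyset$.
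\item The \textit{corner} $X(P)=\bigcup_{Q\geq P}e(Q)$ is open in $\XBS$, and there is a homeomorphism
\[
X(P)\cong[0,\infty)^{\Sigma_P}\times X_P\times N_P .
\]
Here $\Sigma_P$ is the finite set of simple roots of $P$, and $X_P$ is homeomorphic to a Euclidean space. There is an isomorphism $Q\mapsto\Sigma_P^Q$ from $\{Q\in\mathscr P\mid Q\geq P\}$ to the poset of subsets of $\Sigma_P$, such that $(a,x,u)\in e(Q)$ if and only if $\supp a=\Sigma_P^Q$. The action of $N_P$ on $X\subseteq X(P)$ is left translation on the last coordinate.
\item The Lie group $N_P$ is nilpotent and simply connected, and $\Gamma_{N_P}$ is cocompact in it. If $P\leq Q$, then $N_Q$ is a closed connected normal subgroup of $N_P$.
\item The normaliser of $P$ in $\Gamma$ is $\Gamma_P=\Gamma\cap P(\Q)$. The group $\Gamma_P/\Gamma_{N_P}$ is the image of a neat group in the Levi quotient, so it is neat and in particular torsion-free.
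\end{enumerate}

Left translation extends the action of $N_P$ to all of $X(P)$. Since $X$ is dense and $\XBS$ is Hausdorff, identities that hold on $X$ persist on the corners. Thus for $P\leq Q$ the action of $N_Q$ on $X(Q)$ is restricted from that of $N_P$ on $X(P)$, the two actions of $\Gamma_{N_P}$ on $X(P)$ agree, and $\gamma\in\Gamma$ carries $N_P$-orbits to $N_{\gamma P\gamma^{-1}}$-orbits.

\medskip

The \textit{partial reductive Borel--Serre compactification} is the $\Gamma$-set
\[
\XRBS=\coprod_{P\in\mathscr P}N_P\backslash e(P)=\coprod_{P\in\mathscr P}X_P .
\]
Let $\mu\colon\XBS\to\XRBS$ be the projection. The \textit{reductive Borel--Serre compactification} is $\Gamma\backslash\XRBS$, topologised as a quotient of $\XBS$ and stratified over $\Gamma\backslash\mathscr P$ by the images of the $X_P$.

\subsection{The tube topology}

A \textit{$P$-tube} is an $N_P$-invariant open subset of $X(P)$, that is, a set $O\times N_P$ with $O$ open in $[0,\infty)^{\Sigma_P}\times X_P$. By (F3), tubes are unions of fibres of $\mu$. Let $Z$ be the set $\XRBS$ with the topology generated by the images of all tubes. Then $\mu\colon\XBS\to Z$ is continuous, and $\Gamma$ acts on $Z$ by homeomorphisms. The sets $Z_{\geq P}=\mu(X(P))$ are open, so $Z$ is stratified over $\mathscr P$ with strata $X_P$.

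\medskip

Let $x\in X_P$. If an $R$-tube $T$ contains $\mu^{-1}(x)$, then $R\leq P$, so $N_P\leq N_R$ and $T\cap X(P)$ is a $P$-tube. Consequently:
\begin{equation}\label{basis}
\text{the sets $\mu(O\times N_P)$ with $(0,x)\in O$ form a neighbourhood basis at $x$.}
\end{equation}
In other words, the natural map
\[
q_P\colon Z_{\geq P}\to N_P\backslash X(P)
\]
is continuous, and a map $f$ into $Z_{\geq P}$ is continuous at a point of $f^{-1}(X_P)$ if and only if $q_Pf$ is.

\begin{remark}
For $\mathbf G=\mathbf{SL}_2$, the basic neighbourhoods of a cusp in $Z$ are horodiscs. The quotient topology induced by $\mu$ is strictly finer, and Lemma \ref{lifting} fails for it: a path which spirals into a cusp of $\Gamma\backslash\XRBS$ need not have a continuous lift.
\end{remark}

\begin{lemma}\label{slices}
The orbit space $\Gamma\backslash Z$ is the reductive Borel--Serre compactification. Every $x\in X_P$ has stabiliser $\Gamma_{N_P}$, and $\mu(O\times N_P)$ is a slice at $x$ for all sufficiently small open neighbourhoods $O$ of $(0,x)$.
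\end{lemma}

\begin{proof}
Fix $x\in X_P$ and a compact set $\omega\subseteq N_P$ with $\Gamma_{N_P}\omega=N_P$. Put $K=\{(0,x)\}\times\omega$, so that $\mu^{-1}(x)=\Gamma_{N_P}K$.

\medskip

For the first claim we must show that a $\Gamma$-invariant set $V\subseteq Z$ is open if and only if $\mu^{-1}(V)$ is. One direction is the continuity of $\mu$. Conversely, suppose that $\mu^{-1}(V)$ is open and $x\in V$. Then $\mu^{-1}(V)$ contains the compact set $K$, hence $O\times\omega$ for some neighbourhood $O$ of $(0,x)$, hence $O\times N_P$ by invariance. So $V$ is a neighbourhood of $x$.

\medskip

The set $S=\{\gamma\mid\gamma K\cap K\neq\emptyset\}$ is finite by (F1). Since $\mu^{-1}(x)=\Gamma_{N_P}K$, the stabiliser of $x$ is $\Gamma_{N_P}S$. Its quotient by $\Gamma_{N_P}$ is a finite subgroup of $\Gamma_P/\Gamma_{N_P}$, and is trivial by (F4). So the stabiliser is $\Gamma_{N_P}$, and $S\subseteq\Gamma_{N_P}$.

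\medskip

If $O$ is relatively compact, then $\gamma(O\times\omega)$ meets $O\times\omega$ for only finitely many $\gamma$. For each such $\gamma\notin S$, the compact sets $\gamma K$ and $K$ have disjoint neighbourhoods, so we can exclude $\gamma$ by shrinking $O$. Thus for small $O$, the set $\gamma(O\times\omega)$ meets $O\times\omega$ only if $\gamma\in\Gamma_{N_P}$. The same then holds for the $\Gamma_{N_P}$-invariant set $O\times N_P=\Gamma_{N_P}(O\times\omega)$. As this set is a union of fibres of $\mu$, its image is a slice.
\end{proof}

\subsection{Stratifications and exit paths}

\begin{lemma}\label{fillers}
The stratified space $Z$ has fillers.
\end{lemma}

\begin{proof}
Fix $P=P_0\leq\cdots\leq P_n$. Write $N_k=N_{P_k}$ and $\Sigma_k=\Sigma_P^{P_k}$, and let $\mathfrak n_k$ be the Lie algebra of $N_k$. Choose linear complements $\mathfrak n_{k-1}=V_k\oplus\mathfrak n_k$ for $1\leq k\leq n$. By (F3), both $N_0$ and $N_k\backslash N_0$ are simply connected nilpotent groups, so their exponential maps are homeomorphisms. The logarithm therefore gives homeomorphisms
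\[
N_k\backslash N_0\cong\mathfrak n_0/\mathfrak n_k\cong V_1\times\cdots\times V_k,
\]
compatible with the projections as $k$ varies. By (F2), the corner $X(P_k)$ is the part of $X(P)$ where $\supp a\supseteq\Sigma_k$. Hence
\[
N_k\backslash X(P_k)\cong\{a\in[0,\infty)^{\Sigma_P}\mid\supp a\supseteq\Sigma_k\}\times X_P\times V_1\times\cdots\times V_k,
\]
and the stratum $X_{P_k}$ is the subset where $\supp a=\Sigma_k$.

\medskip

For $B\subseteq\Delta^n$, let $B_k=\{t\in B\mid\ell(t)\geq k\}$, which is open in $B$. In the coordinates above, a map $f\colon B\to Z$ of type $(P_0,\ldots,P_n)$ is the same thing as a list of functions
\[
a\colon B\to[0,\infty)^{\Sigma_P},\qquad x\colon B\to X_P,\qquad w_k\colon B_k\to V_k\quad(1\leq k\leq n),
\]
subject only to the condition $\supp a(t)=\Sigma_{\ell(t)}$. On $B_k$ we have
\[
q_{P_k}f=(a,x,w_1,\ldots,w_k).
\]
So if $f$ is continuous, then all the listed functions are. Conversely, if they are continuous, then \eqref{basis} shows that $f$ is continuous at every $t$ with $\ell(t)=k$, for each $k$.

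\medskip

Now let $f$ be continuous on $B=\partial\Delta^n$. The set $B_k$ is closed in the metrisable space $(\Delta^n)_k$, so Tietze's theorem extends $w_k$ to $(\Delta^n)_k$. It also extends $x$ to $\Delta^n$, since $X_P$ is Euclidean. For $\alpha\notin\Sigma_n$, the coordinate $a_\alpha$ is zero and we extend it by zero. For $\alpha\in\Sigma_n$, take any non-negative continuous extension of $a_\alpha$ and add $t_0t_1\cdots t_n$. This changes nothing on the boundary. In the interior, where $\ell=n$, it ensures that $\supp a=\Sigma_n$. The extended list is the required exit simplex.
\end{proof}

\begin{theorem}\label{main}
The simplicial set $\exit(\Gamma\backslash\XRBS)$ admits a trivial Kan fibration to the nerve of a category equivalent to $\CRBS$. In particular, it is an $\infty$-category, it is equivalent to the nerve of its homotopy category, and that homotopy category is equivalent to $\CRBS$.
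\end{theorem}

\begin{proof}
We apply Theorem \ref{quotients} to $Z\to\mathscr P$. Condition (A) holds because conjugate parabolic subgroups are connected and of the same dimension. Conditions (B) and (C) hold with $H_P=\Gamma_{N_P}$, by Lemma \ref{slices}, (F3) and \eqref{basis}. So $\mathscr C=\CRBS$. Fillers exist by Lemma \ref{fillers}, and $\Gamma\backslash Z=\Gamma\backslash\XRBS$ by Lemma \ref{slices}. This gives the trivial Kan fibration, and the rest is Observation \ref{trivial}.
\end{proof}

\section{Consequences and complements}

Nothing in this section is needed for Theorem \ref{main}. We first recover the companion result for the Borel--Serre compactification (\cite[Theorem 4.2 and Observation 4.6]{OJ}). Let $\CBS$ be defined like $\CRBS$, but without dividing by $\Gamma_{N_P}$.

\begin{corollary}
The simplicial set $\exit(\Gamma\backslash\XBS)$ is an $\infty$-category equivalent to $N(\CBS)$. The map $\Gamma\backslash\XBS\to\Gamma\backslash\XRBS$ induces the quotient functor $\CBS\to\CRBS$, up to natural isomorphism.
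\end{corollary}

\begin{proof}
The torsion-free group $\Gamma$ acts properly, hence freely, on the locally compact Hausdorff space $\XBS$. So (A)--(C) hold with all $H_P$ trivial. Fillers are constructed as in the last paragraph of the proof of Lemma \ref{fillers}, with the single coordinate $\log u\in\mathfrak n_0$ in place of the $w_k$. Thus Theorem \ref{quotients} applies.

The map $\mu$ takes lifts to lifts and chains to chains, so it commutes with the two maps $\Phi$. For $b\in\Gamma\backslash\XBS$ with image $y$, write $\mu(\tilde b)=\gamma_b\tilde y$. The induced functor sends $\gamma\colon b\to b'$ to $[\gamma_{b'}^{-1}\gamma\gamma_b]$, so the morphisms $[\gamma_b]$ give the natural isomorphism.
\end{proof}

To pass from exit paths to constructible sheaves, one needs the space to be conically stratified (\cite[\S A.5]{HA}). This is well known, and we indicate the charts, which are those of \cite[\S 4.2]{OJ}.

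\begin{proposition}\label{conical}
The space $\Gamma\backslash\XRBS$ is conically stratified and locally contractible.
\end{proposition}

\begin{proof}
The open stratum is a manifold, so let $x\in X_P$ with $P\neq\mathbf G$. Put $|a|=\sum_\alpha a_\alpha$, and take $O=\{|a|<\epsilon\}\times W$ as in Lemma \ref{slices}, with $W$ a small open ball around $x$. The image of $O\times N_P$ in $\Gamma\backslash\XRBS$ is open. It is the quotient of $O\times N_P$ by $\Gamma_{N_P}$ and, where $\supp a=\Sigma_P^Q$, by $N_Q$. Let $L$ be the compact stratified space obtained from $\{|a|=1\}\times N_P$ by the same identifications.

Products with locally compact Hausdorff spaces preserve quotient maps. So polar coordinates identify the image with the product of $W$ and the cone $([0,\epsilon)\times L)/(\{0\}\times L)$. As $L$ is compact, every neighbourhood of the apex contains some $(0,\delta)\times L$, so this is the cone used in \cite{HA}. These charts are contractible and form a neighbourhood basis by \eqref{basis}.
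\end{proof}

With Theorem \ref{main} and Proposition \ref{conical} in hand, the weak equivalence between $\Gamma\backslash\XRBS$ and $|\CRBS|$, the calculation of the fundamental group, and the description of the constructible derived category are deduced from Lurie's classification of constructible sheaves exactly as in \cite[\S 5]{OJ}.

\end{document}
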